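\documentclass[12pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\pf{\noindent {\it Proof.} }

\begin{document}
\title{\Large\bf A short proof of the sharp upper bound for the\\
rainbow connection numbers of $2$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rainbow connection number $rc(G)$ of a connected graph $G$ is the
least number of colors in an edge-coloring under which every two
vertices are joined by a path with no repeated color. Li and Liu, and
independently Ekstein et al., proved the sharp bound
$rc(G)\leq\lceil\frac n2\rceil$ for $2$-connected graphs of order $n$.
We give a short, self-contained proof. It is one induction that removes
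a single ear at each step. The ears need not be ordered by length or
colored in pairs, and those of length $2$ need no separate coloring.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and adjacent edges may
receive the same color. A path in an edge-colored graph is
\emph{rainbow} if its edges have pairwise different colors; a single
vertex counts as a rainbow path. A \emph{$k$-rainbow coloring} of a
connected graph $G$ colors its edges from a set of $k$ colors so that
every two vertices are joined by a rainbow path. The least such $k$ is
the \emph{rainbow connection number} $rc(G)$.

This parameter is due to Chartrand et al.\ \cite{char}, who showed that
$rc(C_n)=\lceil\frac n2\rceil$ for $n\geq4$. For $2$-connected graphs
of order $n$, Caro et al.\ \cite{caro} obtained the upper bounds
$\frac{2n}{3}$ and $\frac n2+O(\sqrt n)$, and Chandran, Mathew and
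Rajendraprasad \cite{cmr} obtained $\lceil\frac n2\rceil+1$. The best
possible bound was found by Li and Liu \cite{ll} (see \cite{llcmr} for
the journal publication) and by Ekstein et al.\ \cite{ek}.

\begin{thm}\cite{ll,llcmr,ek}\label{known}
Every $2$-connected graph $G$ of order $n$ satisfies
$rc(G)\leq\lceil\frac n2\rceil$.
\end{thm}

Both proofs build the graph from ears. The hard step is to add an ear of
even length to a graph of odd order, and both handle it by coloring two
even ears together. Li and Liu order the ears by length, distinguish
three ways in which two consecutive ears can meet, and need a further
lemma for ears of length $2$. Ekstein et al.\ treat three types of pairs
of even ears, and then use a parity lemma, a second invariant and a
recoloring for the rest of the graph. Later, Li and Liu deduced the
following refinement from Theorem \ref{known} and the lemmas in its
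proof.

\begin{pro}\cite[Lemma 2.1]{blocks}\label{rooted}
Let $s$ be a vertex of a $2$-connected graph of odd order $n$. There are
an $\lceil\frac n2\rceil$-rainbow coloring and a color $\gamma$ such
that $s$ is joined to every vertex by a rainbow path avoiding $\gamma$.
\end{pro}

Our proof assumes neither result and establishes the two together. Its
main point is that Proposition \ref{rooted}, with $s$ placed at an end
of the ear, makes the hard step immediate. To close the induction we
carry along a weak form of the ``noncomplete'' property of \cite{ll}
(called ``safe'' in \cite{ek}). This form concerns only one prescribed
vertex and the ends of ears, and it is easy to preserve inside a
minimally $2$-connected graph.

The other ingredients are borrowed. The color pattern on an ear is the
one used in \cite{caro,cmr,ek,ll}, and the words ``balanced'' and
``tip'' come from \cite{cmr}. The choice of a first cycle through $s$,
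and the colorings in Cases 1 and 3 below, follow the proof of
Proposition \ref{rooted} in \cite{blocks}. Minimally $2$-connected
spanning subgraphs were used for a related parameter in \cite{rc2}.

We finish the introduction with some terminology. For vertices $x,y$ of
a path $P$, we write $xPy$ for the subpath between them. An \emph{ear}
of a subgraph $H$ of $G$ is a path in $G$ that has two distinct ends in
$H$, called its \emph{feet}, but no internal vertex or edge in $H$. A
$2$-connected graph is \emph{minimally $2$-connected} if deleting any
edge destroys its $2$-connectivity. We rely only on the following
classical facts (see \cite{bm}).
\begin{itemize}
\item Any two vertices of a $2$-connected graph lie on a common cycle.
\item Adding an ear to a $2$-connected graph gives a $2$-connected
graph.
\item A $2$-connected graph can be built from any of its $2$-connected
subgraphs by adding ears one at a time.
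\end{itemize}

\section{Main results}

We begin with two definitions.

\begin{definition}
In a $k$-rainbow coloring, a rainbow path is \emph{noncomplete} if its
length is less than $k$, that is, if it avoids one of the $k$ colors.
\end{definition}

\begin{definition}
Let $F$ be a graph with a rainbow coloring, let $P=u_0u_1\cdots u_\ell$
be an ear of $F$, and put $t=\lfloor\frac{\ell-1}{2}\rfloor$. A
\emph{balanced extension} of the coloring to $F\cup P$ gives new colors
$b_1,\dots,b_t$, in this order, to the first $t$ edges of $P$, and again
in this order to the last $t$ edges. The remaining one or two
\emph{middle edges} receive distinct colors outside
$\{b_1,\dots,b_t\}$. If $\ell$ is even, $u_{t+1}$ is the \emph{tip} of
$P$; otherwise there is no tip.
\end{definition}

Every vertex $x$ of $F\cup P$ other than the tip has a \emph{tail}
$T_x$ leading from $x$ to a vertex $x^*$ of $F$. The tail is $xPu_0$ if
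$x=u_i$ with $i\leq t$, it is $xPu_\ell$ if $x=u_i$ with $i\geq\ell-t$,
and it is the single vertex $x$ if $x\in V(F)$. A tail is rainbow and
uses only colors among $b_1,\dots,b_t$. Hence:
\begin{equation}\label{tail}
\text{a rainbow path in $F$ ending at $x^*$ extends along $T_x$ to a
rainbow path ending at $x$.}
\end{equation}

The first two lemmas are known, and we include their proofs for
completeness. The first is from \cite{cmr}.

\begin{lem}\label{ear}
In a balanced extension, any two vertices of $F\cup P$ are joined by a
rainbow path, except possibly the tip and a vertex outside $P$.
\end{lem}

\pf By (\ref{tail}), it suffices to consider two vertices $u_i,u_j$ with
$i<j$. If $u_iPu_j$ is not rainbow, it contains both edges of some color
$b_p$. Then $u_0Pu_i$ uses only colors $b_q$ with $q<p$, and
$u_jPu_\ell$ uses only colors $b_q$ with $q>p$. Join these two paths by
a rainbow path from $u_0$ to $u_\ell$ in $F$. $\blacksquare$

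\begin{lem}\label{induced}
Every $2$-connected subgraph $J$ of a minimally $2$-connected graph $G$
is induced.
\end{lem}

\pf Suppose that $e\in E(G)\setminus E(J)$ has both ends in $J$. Build
$G$ from $J+e$ by adding ears. Adding the same ears to $J$ shows that
$G-e$ is $2$-connected, a contradiction. $\blacksquare$

\medskip
The next lemma is the induction.

\begin{lem}\label{main}
Let $G$ be a minimally $2$-connected graph, let $H$ be a $2$-connected
subgraph of order $h$, and let $r,s$ be vertices of $H$, possibly equal.
Then $H$ has an $\lceil\frac h2\rceil$-rainbow coloring with the
following properties.
\begin{itemize}
\item[{\rm(A)}] Every ear of $H$ in $G$ has a foot that is joined to $r$
by a noncomplete rainbow path in $H$.
\item[{\rm(B)}] If $h$ is odd, there is a color $\gamma$ such that $s$
is joined to every vertex of $H$ by a rainbow path in $H$ avoiding
$\gamma$.
\end{itemize}
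\end{lem}

\pf Put $k=\lceil\frac h2\rceil$. We use induction on $|E(H)|$, for all
choices of $(r,s)$ simultaneously.

Suppose first that $H$ is a cycle. Number its edges $1,\dots,h$ in
cyclic order starting at $s$, and give edge $i$ the color $i \bmod k$.
Every path of length at most $\lfloor\frac h2\rfloor$ is rainbow, so
this is a $k$-rainbow coloring. At most one vertex is at distance $k$ or
more from $r$, which gives (A). If $h$ is odd, no shortest path from $s$
uses edge $k$, and no other edge has its color. This gives (B).

If $H$ is not a cycle, build it by adding ears to a cycle through $r$
and $s$, and let $P=u_0\cdots u_\ell$ be the last ear. Then $H=F\cup P$,
where $F$ is $2$-connected and contains $r$ and $s$. Put
$k'=\lceil |V(F)|/2\rceil\geq2$. In each of three cases we color $F$ by
induction and take a balanced extension. By Lemma \ref{ear}, the result
is a rainbow coloring as soon as the tip, if there is one, has rainbow
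paths to all vertices of $F$.

\medskip
\noindent{\bf Case 1.} $\ell$ is odd.

Here $h=|V(F)|+2t$ and $k=k'+t$. Color $F$ using the pair $(r,s)$, and
give the middle edge any of the $k'$ old colors. There is no tip, and
(B) passes from $F$ to $H$ by (\ref{tail}).

\medskip
\noindent{\bf Case 2.} $\ell$ is even and $|V(F)|$ is odd.

Here $h=|V(F)|+2t+1$ is even, so (B) is vacuous, and again $k=k'+t$.
Color $F$ using the pair $(r,u_0)$, and let $\gamma$ be the color
supplied by (B). Give $u_tu_{t+1}$ the color $\gamma$, and give
$u_{t+1}u_{t+2}$ another old color. The tip reaches any vertex of $F$
along $u_{t+1}Pu_0$, followed by a rainbow path in $F$ that avoids
$\gamma$.

\medskip
\noindent{\bf Case 3.} $\ell$ and $|V(F)|$ are both even.

Here $h=|V(F)|+2t+1$ is odd and $k=k'+t+1$. Color $F$ using the pair
$(s,s)$. By (A), some rainbow path $R$ in $F$ joins $s$ to a foot of $P$
and avoids an old color $\delta$. Label $P$ so that this foot is $u_0$.
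Give $u_tu_{t+1}$ the color $\delta$, and give $u_{t+1}u_{t+2}$ a
further new color $\gamma$. The tip reaches any vertex of $F$ along
$u_{t+1}Pu_\ell$, followed by a rainbow path in $F$.

By (\ref{tail}), both $r$ and $s$ reach every vertex other than the tip
by rainbow paths avoiding $\gamma$. This gives (A), since an ear has two
feet. It also gives (B), since $R\cup u_0Pu_{t+1}$ is a rainbow path
from $s$ to the tip that avoids $\gamma$.

\medskip
It remains to verify (A) in Cases 1 and 2. In both, $k=k'+t$, and the
coloring of $F$ satisfies (A) for the same vertex $r$. Let $Q$ be an ear
of $H$ with feet $x$ and $y$. If a foot has a tail of length less than
$t$, then (\ref{tail}) joins $r$ to that foot by a rainbow path of
length less than $k'+t$, as required. So assume that each foot is the
tip or has a tail of length exactly $t$. The vertices with such tails
are $u_t$ and $u_{\ell-t}$ if $t\geq1$, and the vertices of $F$ if
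$t=0$. In either event their tails are pairwise disjoint.

Suppose that $x$ is the tip. Choose one of the halves $xPu_0$ and
$xPu_\ell$ that does not contain $y^*$, and call it $S$. Then
$S\cup Q\cup T_y$ is an ear of $F$. Its union with $F$ is $2$-connected
and contains every vertex of $P$, but only one of the two middle edges.
This contradicts Lemma \ref{induced}.

Thus neither foot is the tip, and $T_x\cup Q\cup T_y$ is an ear of $F$.
By (A) for $F$, a rainbow path in $F$ of length less than $k'$ joins $r$
to $x^*$ or $y^*$. Extending it by (\ref{tail}) gives a rainbow path of
length less than $k'+t=k$ from $r$ to $x$ or $y$. $\blacksquare$

\medskip
The sharp bound now follows.

\begin{thm}\label{final}
If $G$ is a $2$-connected graph of order $n\geq3$, then
$rc(G)\leq\lceil\frac n2\rceil$. For every $n\geq4$, equality holds for
the cycle $C_n$.
\end{thm}

\pf Delete edges from $G$ until a minimally $2$-connected spanning
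subgraph $G'$ remains. Lemma \ref{main}, applied in $G'$ with $H=G'$,
gives an $\lceil\frac n2\rceil$-rainbow coloring of $G'$. Give the
deleted edges any of these colors. This proves the bound, and (B) yields
Proposition \ref{rooted} as well.

For sharpness, put $q=\lfloor\frac n2\rfloor\geq2$. The cycle $C_n$ has
diameter $q$, so $rc(C_n)\geq q$, which settles even $n$. Suppose that
$n=2q+1$ and that $C_n$ has a $q$-rainbow coloring. No path of length
$q+1$ is rainbow, so every path of length $q$ must be rainbow, and hence
carries all $q$ colors. Therefore edges $q$ steps apart on the cycle
have the same color. Since $\gcd(q,n)=1$, all edges have the same color,
contrary to $q\geq2$. $\blacksquare$

\end{document}
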